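# Interpolation and non-dilatable $\mathcal C_0$-semigroups on reflexive spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the dilation theorem of Sz.-Nagy extends neither to reflexive nor to super-reflexive Banach spaces, but does extend to spaces of non-trivial type. A Banach space version of the Bhat–Skeide interpolation carries these results between discrete and continuous time. For $1<p<\infty$, $p\neq2$, we construct an isometric $\mathcal C_0$-semigroup on a subspace of $L^p$ with no dilation on any reflexive space, and a contractive $\mathcal C_0$-semigroup on $L^p$ itself with no dilation on any super-reflexive space. The second phenomenon is typical. It also occurs on a subspace of $L^2(X)$ whenever $X$ is not isomorphic to a Hilbert space. By contrast, any finite commuting family of contractive $\mathcal C_0$-semigroups on a space of non-trivial type has a simultaneous dilation on a space of non-trivial type. Finally, we show that the Akcoglu–Sucheston and Fendler theorems fail for commuting pairs.

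*Mathematics Subject Classification (2020):* 47A20, 47D06, 46B10, 46B07.

## 1. Introduction

Contractions and contractive $\mathcal C_0$-semigroups on Hilbert spaces dilate to unitary groups [22], and so do commuting pairs of them [2, 20]. Stroescu [21] showed that on an arbitrary Banach space one can always dilate to a group of isometries. Her dilation space is non-reflexive, however, even if one starts with $L^p$. Since dilations serve to exploit the geometry of the larger space, the real problem is how much of the geometry of the original space can be kept.

Positive answers are known for special operators. Positive contractions on $L^p$, $1<p<\infty$, dilate on $L^p$-spaces by the theorem of Akcoglu and Sucheston [1], which Fendler [8] extended to semigroups. Fackler and Glück [7] developed a dilation theory relative to classes of Banach spaces. They proved that on a super-reflexive space, every operator in the weakly closed convex hull of the invertible isometries dilates on a space of the same regularity. See [10] for recent developments of this method.

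The known negative results concern particular target spaces. For $p\neq2$, a contraction on $L^p$ with a dilation of Akcoglu–Sucheston type is dominated by a positive contraction [4, 16]. A dilation on a UMD space forces a bounded $H^\infty$-calculus [9], which can fail [14]. Neither obstruction rules out a dilation on some other uniformly convex space, let alone on a reflexive one.

This paper decides the problem for reflexive spaces, super-reflexive spaces, and spaces of non-trivial type. Our strategy comes from Dahya [5]. He extended an interpolation of Bhat and Skeide [3] to commuting families, and used it to turn Parrott's triple of contractions [15] into non-dilatable semigroups on Hilbert space. We use the same device to lift new discrete counter-examples to continuous time, and to deduce a discrete dilation theorem from a continuous one.

### 1.1 Definitions and main problems

Let $\{T_i\}_{i=1}^d$ be a commuting family of contractive $\mathcal C_0$-semigroups on a Banach space $X$. A *dilation* on a Banach space $Y$ consists of commuting $\mathcal C_0$-groups $\{U_i\}_{i=1}^d$ of isometries on $Y$ and bounded operators $J\colon X\to Y$, $Q\colon Y\to X$ such that

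$$\prod_{i=1}^d T_i(t_i)=Q\Big(\prod_{i=1}^d U_i(t_i)\Big)J\qquad(\mathbf t\in\mathbb R_{\ge0}^d).$$

We call it *tight* if $\|J\|,\|Q\|\le1$. For commuting contractions $\{S_i\}_{i=1}^d$ we use the same terms, with commuting invertible isometries $V_i$ and the identities $\prod_i S_i^{n_i}=Q(\prod_i V_i^{n_i})J$ for $\mathbf n\in\mathbb N_0^d$.

The dilations in [1, 7, 8, 22] are tight. Replacing isometric groups by bounded groups gives nothing new, since $Y$ can be renormed.

**Question 1.1.** Does every contraction, or every contractive $\mathcal C_0$-semigroup, on a reflexive (resp. super-reflexive) space have a dilation on a reflexive (resp. super-reflexive) space?

The theory in [7] leaves this undecided. As far as we know it has remained open, even for contractions on $L^p$. If the answer is negative, one would like to know what survives.

**Question 1.2.** Is there a non-trivial geometric property of Banach spaces which can always be preserved under dilation?

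### 1.2 Summary of main results

Our link between discrete and continuous time is the following form of the interpolation in [3, 5].

**Lemma 1.3 (Bhat–Skeide interpolation on Banach spaces).** *Let $\{S_i\}_{i=1}^d$ be commuting contractions on $X$ and $1\le r<\infty$. There are commuting contractive $\mathcal C_0$-semigroups $\{T_i\}_{i=1}^d$ on $L^r([0,1)^d;X)$ with the following properties.*

**(a)** *$(T_i(1)f)(\mathbf s)=S_if(\mathbf s)$. If $S_i$ is isometric, or positive on a Banach lattice, then so is each $T_i(t)$.*

**(b)** *If $\{T_i\}_{i=1}^d$ has a (tight) dilation on $Y$, then so does $\{S_i\}_{i=1}^d$.*

Both parts of Question 1.1 have negative answers, even if tightness is not required.

**Theorem 1.4 (No reflexive dilation).** *Let $1<p<\infty$, $p\neq2$. There are an isometry on a closed subspace of $\ell^p$, and a $\mathcal C_0$-semigroup of isometries on a closed subspace of $L^p$, neither of which has a dilation on any reflexive space.*

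**Theorem 1.5 (No super-reflexive dilation).**

**(a)** *Let $1<p<\infty$, $p\ne2$. There are a contraction on $\ell^p$, and a contractive $\mathcal C_0$-semigroup on $L^p$ with bounded generator, neither of which has a dilation on any super-reflexive space.*

**(b)** *Let $X$ be a Banach space not isomorphic to a Hilbert space. Then some closed subspace of $L^2(X)$ carries a contractive $\mathcal C_0$-semigroup with no dilation on any super-reflexive space.*

Part (b) is a converse to Sz.-Nagy's theorem. Together they show that $X$ is isomorphic to a Hilbert space if and only if, for some equivalent norm on $X$, all contractive $\mathcal C_0$-semigroups on closed subspaces of $L^2(X)$ have super-reflexive dilations.

The same strategy shows that the theorems of Akcoglu–Sucheston and Fendler have no analogue of Andô type.

**Theorem 1.6 (Positive pairs).** *Let $1<p<\infty$, $p\neq2$. There are two commuting positive contractions on $\ell^p_6$, and two commuting positive contractive $\mathcal C_0$-semigroups on $L^p$, such that neither pair has a tight dilation on any strictly convex space.*

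Every super-reflexive space has non-trivial type. This weaker property answers Question 1.2, for any number of parameters.

**Theorem 1.7 (Dilations preserving non-trivial type).** *Let $X$ have non-trivial type and $d\in\mathbb N$. Every commuting family of $d$ contractive $\mathcal C_0$-semigroups on $X$, and every commuting family of $d$ contractions on $X$, has a tight dilation on a space of non-trivial type.*

This applies in particular to the families in [5, 15], which have no unitary dilation. Lastly, the behaviour in Theorem 1.5(a) is typical.

**Corollary 1.8.** *Let $1<p<\infty$, $p\ne2$. In the Polish space of contractive $\mathcal C_0$-semigroups on $L^p$, under strong convergence uniformly on compact time intervals, those with a dilation on a super-reflexive space form a meagre set.*

### 1.3 Notation

- Scalars are complex, $L^p=L^p[0,1]$ and $L^2(X)=L^2([0,1];X)$. The conjugate exponent of $p$ is $p'$, and $\oplus_p$ denotes $\ell^p$-sums.
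- $\langle x,x^*\rangle$ is the bilinear pairing, and $(e_i)$ is the unit vector basis.
- $\lfloor t\rfloor$ and $\{t\}$ are the integer and fractional parts of $t$.
- $(\varepsilon_j)$ are independent uniform random signs, and $\mathbb E$ denotes expectation.
- $X$ has *type* $p\in(1,2]$ with constant $\tau$ if $(\mathbb E\|\sum_j\varepsilon_jx_j\|^2)^{1/2}\le\tau(\sum_j\|x_j\|^p)^{1/p}$ for all finite families. It has *non-trivial type* if this holds for some $p>1$.

We use four classical results.

**(F1)** For $1<p<\infty$, $p\neq2$, the space $\ell^p$ has a closed subspace without the approximation property. (This builds on Enflo's example; see Davie [6] for $p>2$ and Szankowski [23] for $p<2$.)

**(F2)** A super-reflexive space has an equivalent norm such that, for some $q\ge2$ and $\kappa>0$, all vectors satisfy $\|\frac{y+z}2\|^q+\kappa\|\frac{y-z}2\|^q\le\frac12(\|y\|^q+\|z\|^q)$ (Pisier [18]).

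**(F3)** If $\mathbb E\|\sum_j\varepsilon_jx_j\|^2$ and $\sum_j\|x_j\|^2$ are uniformly comparable over finite families in $X$, then $X$ is isomorphic to a Hilbert space (Kwapień [13]). By the contraction principle, the signs may be replaced by independent uniform variables on the unit circle $\mathbb T$.

**(F4)** A Banach space which does not contain the spaces $\ell^1_n$ uniformly has non-trivial type (Pisier [17]).

## 2. Interpolation and non-dilatability

A dilation provides operators $QV^{-k}J$ which run backwards in time. Each counter-example below is built so that these operators would have impossible properties.

### 2.1 Bhat–Skeide interpolation on Banach spaces

*Proof (of Lemma 1.3).* For $t\ge0$ set

$$(T_i(t)f)(\mathbf s):=S_i^{\lfloor s_i+t\rfloor}f(s_1,\dots,\{s_i+t\},\dots,s_d).$$

The semigroup law follows from $\lfloor s+t\rfloor+\lfloor\{s+t\}+t'\rfloor=\lfloor s+t+t'\rfloor$. The $T_i$ commute, since the $S_i$ commute and different co-ordinates are moved. Rotation modulo $1$ preserves Lebesgue measure, so $T_i(t)$ is contractive and (a) holds.

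If $f$ extends continuously to $[0,1]^d$, then $T_i(t)f\to f$ pointwise and boundedly as $t\to0^+$. Such $f$ are dense, so $T_i$ is strongly continuous.

For (b), let $\iota$ embed $X$ as the constant functions and let $\pi f:=\int f$. Both maps are contractive, and $\prod_iS_i^{n_i}=\pi(\prod_iT_i(n_i))\iota$. So a dilation $(U_i,J,Q)$ of the semigroups yields the dilation $(U_i(1),J\iota,\pi Q)$ of the contractions. ∎

### 2.2 Semigroups without reflexive dilations

*Proof (of Theorem 1.4).* By (F1), choose a closed subspace $E\subseteq\ell^p$ without the approximation property. Let $E_1\subseteq E_2\subseteq\cdots$ be finite-dimensional subspaces with dense union in $E$. The space $Z:=(\bigoplus_nE_n)_p$ is isometric to a subspace of $\ell^p$, and

$$S(x_1,x_2,\dots):=(0,x_1,x_2,\dots)$$

is an isometry on $Z$.

Suppose that $(V,J,Q)$ is a dilation of $S$ on a reflexive space $Y$. Let $\iota_n\colon E_n\to Z$ and $\pi_m\colon Z\to E_m\subseteq E$ be the co-ordinate maps, and put

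$$J_n:=V^{-n}J\iota_n,\qquad Q_m:=\pi_mQV^m.$$

These operators are uniformly bounded, and

$$Q_mJ_nx=\pi_mS^{m-n}\iota_nx=x\qquad(x\in E_n,\ n\le m).\tag{2.1}$$

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Since $Y$ and $E$ are reflexive, the weak limits

$$J_\infty x:=\lim_{n\to\mathcal U}J_nx\quad\Big(x\in\bigcup_kE_k\Big),\qquad Q_\infty y:=\lim_{m\to\mathcal U}Q_my\quad(y\in Y)$$

exist. They define bounded operators $J_\infty\colon E\to Y$ and $Q_\infty\colon Y\to E$. By (2.1) we have $Q_\infty J_nx=x$ for $x\in E_n$. As $Q_\infty$ is weakly continuous, it follows that $Q_\infty J_\infty=I_E$.

Thus the uniformly bounded finite-rank operators $Q_mJ_\infty$ converge to $I_E$ along $\mathcal U$ in the weak operator topology. Convex sets have the same weak and strong operator closures, so $I_E$ is a strong limit of a bounded net of finite-rank operators. Such a net converges uniformly on compact sets. Hence $E$ has the approximation property, which is a contradiction.

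The interpolation of $S$ with $r=p$ is a semigroup of isometries on $L^p([0,1);Z)$, and this space is isometric to a subspace of $L^p$. By Lemma 1.3(b) the semigroup has no dilation on a reflexive space. ∎

### 2.3 Semigroups without super-reflexive dilations

We now force the matrix coefficients of any dilation to form a triangular pattern.

**Definition 2.1.** An *$N$-ladder* in $X$ consists of random vectors $x_1,\dots,x_N$ in the unit ball of $X$ and $x_1^*,\dots,x_N^*$ in the unit ball of $X^*$, on a common finite probability space, such that

$$|\mathbb E\langle Lx_n,x_m^*\rangle|\le\frac{\|L\|}N\qquad\text{for all }n>m\text{ and all bounded operators }L\text{ on }X.\tag{2.2}$$

A contraction $S$ *climbs* the ladder if

$$\operatorname{Re}\mathbb E\langle S^{m-n}x_n,x_m^*\rangle>\tfrac12\qquad\text{for all }n\le m.\tag{2.3}$$

This property has two simple permanence features.

- **Compressions.** Suppose that $S_0^k=\pi S^k\iota$ for all $k\ge0$, with contractions $\iota,\pi$. If $S_0$ climbs an $N$-ladder $(x_n,x_m^*)$, then $S$ climbs the $N$-ladder $(\iota x_n,\pi^*x_m^*)$. So the property passes to direct sums, and from $S$ to $T(1)$ for the interpolation $T$ of $S$.
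- **Adjoints.** If $X$ is reflexive and $S$ climbs an $N$-ladder, then $S^*$ climbs the $N$-ladder in $X^*$ with vectors $x^*_{N+1-n}$ and functionals $x_{N+1-m}$.

The next proof is an averaged version of James's criterion for super-reflexivity [11].

**Proposition 2.2.** *Let $Y$ be super-reflexive and $c>0$. There is $N_0=N_0(Y,c)$ such that no contraction with a dilation on $Y$ satisfying $\|J\|,\|Q\|\le c$ climbs an $N$-ladder with $N\ge N_0$.*

*Proof.* Let $(V,J,Q)$ be such a dilation of $S$, and suppose that $S$ climbs an $N$-ladder. Give $Y$ a norm as in (F2). For this norm, $\|V^kJ\|,\|QV^k\|\le C$ for all $k\in\mathbb Z$, where $C$ depends only on $Y$ and $c$. We may assume that $N\ge4C^2$.

Put $y_n:=V^{-n}Jx_n$ and $y_m^*:=(QV^m)^*x_m^*$. These have norms at most $C$, and

$$\mathbb E\langle y_n,y_m^*\rangle=\mathbb E\langle QV^{m-n}Jx_n,x_m^*\rangle.$$

For $n\le m$ the real part of this number exceeds $\frac12$ by (2.3). For $n>m$ its modulus is at most $C^2/N\le\frac14$ by (2.2).

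Let $K:=\lfloor\log_2N\rfloor$. For a dyadic interval $I\subseteq\{1,\dots,2^K\}$, let $a_I$ be the average of $(y_n)_{n\in I}$, viewed in the space $L^q(Y)$ over the probability space. Suppose that $I$ has lower half $I_-$ and upper half $I_+$, and let $m:=\max I_-$. Then

$$\operatorname{Re}\mathbb E\langle a_{I_-}-a_{I_+},y_m^*\rangle\ge\tfrac14,$$

so $\|a_{I_-}-a_{I_+}\|\ge1/(4C)$. Integrating the inequality in (F2) gives

$$\|a_I\|^q+\kappa(8C)^{-q}\le\tfrac12\big(\|a_{I_-}\|^q+\|a_{I_+}\|^q\big).$$

So $\max_{|I|=2^k}\|a_I\|^q$ is at most $C^q$ for $k=0$, and it drops by at least $\kappa(8C)^{-q}$ whenever $k$ increases by one. Hence $K\le(8C^2)^q/\kappa$, which bounds $N$. ∎

For a Banach space $X$, let $W_N(X)$ be the set of contractive $\mathcal C_0$-semigroups $T$ on $X$ such that $T(h)$ climbs an $N$-ladder for some $h>0$. A dilation of $T$ dilates every $T(h)$ with the same $Y,J,Q$. Therefore

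$$\text{no }T\in\bigcap_NW_N(X)\text{ has a dilation on a super-reflexive space.}\tag{2.4}$$

We construct ladders in two ways. Given spaces $E_1,\dots,E_N$ and contractions $R_n\colon E_n\to E_{n+1}$, the associated *shift* on $(\bigoplus_{n=1}^NE_n)_r$ is the contraction

$$(v_1,\dots,v_N)\mapsto(0,R_1v_1,\dots,R_{N-1}v_{N-1}).$$

**Proposition 2.3.** *Let $1<p<\infty$, $p\ne2$, and $N\in\mathbb N$. Some contraction on a finite-dimensional $\ell^p$-space climbs an $N$-ladder.*

*Proof.* By passing to adjoints we may assume that $p>2$. Choose $M\in\mathbb N$ with $M^{1/p-1/2}\le1/N$. Let $G:=\mathbb Z/M\mathbb Z$, with characters $(\chi_i)_{i\in G}$. Write $L^p(G)$ for the space over the uniform probability measure, and $\ell^p(G)$ for the space over counting measure. The Fourier transform $\mathcal F\colon L^p(G)\to\ell^p(G)$ sends $\chi_i$ to $e_i$. It is contractive, because

$$\|\mathcal Ff\|_{\ell^p}\le\|\mathcal Ff\|_{\ell^2}=\|f\|_{L^2}\le\|f\|_{L^p}.$$

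Let $E_n$ be the $L^p$-space over $G^N$ with counting measure in the first $n$ co-ordinates and uniform probability in the others. Let $R_n\colon E_n\to E_{n+1}$ apply $\mathcal F$ in co-ordinate $n+1$. It is contractive by Fubini's theorem. Let $S$ be the associated shift with $r=p$.

For $\omega$ uniformly distributed on $G^N$, set

$$x_n(\omega):=e_{\omega_1}\otimes\dots\otimes e_{\omega_n}\otimes\chi_{\omega_{n+1}}\otimes\dots\otimes\chi_{\omega_N}\in E_n.$$

Let $x_n^*(\omega)\in E_n^*$ be its complex conjugate. These are unit vectors, and $R_nx_n=x_{n+1}$. Hence $\langle S^{m-n}x_n,x_m^*\rangle=1$ for $n\le m$.

Now let $n>m$, and fix all co-ordinates of $\omega$ except $\omega_n=i$. The $n$-th tensor factor of $x_n$ is $e_i$, while that of $x_m^*$ is $\overline{\chi_i}$. Since $p'<2$, every choice of signs satisfies

$$\Big\|\sum_i\varepsilon_ix_n(i)\Big\|=M^{1/p},\qquad\Big\|\sum_i\varepsilon_ix_m^*(i)\Big\|=\Big\|\sum_i\varepsilon_i\overline{\chi_i}\Big\|_{L^{p'}}\le M^{1/2}.$$

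For any operator $L$ we obtain

$$\Big|\frac1M\sum_i\langle Lx_n(i),x_m^*(i)\rangle\Big|=\frac1M\Big|\mathbb E_\varepsilon\Big\langle L\sum_i\varepsilon_ix_n(i),\sum_i\varepsilon_ix_m^*(i)\Big\rangle\Big|\le M^{1/p-1/2}\|L\|.$$

Averaging over the remaining co-ordinates gives (2.2). ∎

**Proposition 2.4.** *Suppose that $X$ is not isomorphic to a Hilbert space, and let $N\in\mathbb N$. Some contraction on a finite-dimensional subspace of $L^2(X)$ climbs an $N$-ladder.*

*Proof.* Put $w_n:=(2N)^{-n}$. For non-zero vectors $v_1,\dots,v_M\in X$, consider the following two norms on $\mathbb C^M$:

$$a\mapsto\Big(\int_{\mathbb T^M}\Big\|\sum_ia_i\zeta_iv_i\Big\|^2d\zeta\Big)^{1/2},\qquad a\mapsto\Big(\sum_i|a_i|^2\|v_i\|^2\Big)^{1/2}.$$

Both depend only on the moduli $|a_i|$, and they agree on each $e_i$. Both embed isometrically into $L^2(X)$. By (F3) we can choose the $v_i$, and name the two norms $\sigma$ and $\rho$ in a suitable order, so that

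$$\sigma(\mathbf 1)\le w_N\,\rho(\mathbf 1),\qquad\text{where }\mathbf 1=(1,\dots,1).$$

By the Hahn–Banach theorem there are scalars $\lambda_i$ with $\sum_i\lambda_i=1$ and

$$\Big|\sum_i\lambda_ib_i\Big|\le\frac{\rho(b)}{\rho(\mathbf 1)}\qquad(b\in\mathbb C^M).\tag{2.5}$$

Taking unimodular $b_i$ shows that $\sum_i|\lambda_i|\le1$. So $\lambda$ is a probability vector.

Let $E_n$ be $\mathbb C^M$ with the norm $\|a\|_n:=(\sigma(a)^2+w_n^2\rho(a)^2)^{1/2}$. The identity maps $E_n\to E_{n+1}$ are contractive. Let $S$ be the associated shift with $r=2$. Its underlying space embeds isometrically into $L^2(X)$, since any countable $\ell^2$-sum of copies of $L^2(X)$ is isometric to $L^2(X)$.

Choose the index $i$ with probability $\lambda_i$, and set

$$x_n:=\tfrac23\,e_i/\sigma(e_i)\in E_n,\qquad x_m^*:=\sigma(e_i)\,e_i^*\in E_m^*.$$

Then $\|x_n\|\le\frac23\sqrt2<1$. Also $\|x_m^*\|\le1$, because $|a_i|\sigma(e_i)\le\sigma(a)$. For $n\le m$ we have $\langle S^{m-n}x_n,x_m^*\rangle=\frac23$.

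Let $n>m$, and let $L'\colon E_n\to E_m$ be the corresponding block of an operator $L$. Write $\varepsilon=(\varepsilon_i)_{i=1}^M$. By (2.5),

$$|\mathbb E\langle Lx_n,x_m^*\rangle|=\frac23\Big|\mathbb E_\varepsilon\sum_i\lambda_i\varepsilon_i(L'\varepsilon)_i\Big|\le\frac23\,\mathbb E_\varepsilon\frac{\|L'\varepsilon\|_m}{w_m\rho(\mathbf 1)}.$$

Since $\|\varepsilon\|_n\le\sigma(\mathbf 1)+w_n\rho(\mathbf 1)\le2w_n\rho(\mathbf 1)$, this is at most $\frac43\|L\|w_n/w_m\le\|L\|/N$. ∎

*Proof (of Theorem 1.5).* **Part (a).** Let $S$ be the $\ell^p$-sum over $N$ of the contractions in Proposition 2.3. It acts on $\ell^p$ and climbs an $N$-ladder for every $N$. By Proposition 2.2 it has no super-reflexive dilation. Its interpolation $T$ acts on $L^p([0,1);\ell^p)$, which is isometric to $L^p$, and lies in every $W_N(L^p)$. So (2.4) applies to $T$.

**Bounded generators.** As in [5], we use Yosida approximants. Those of $T$ are contractive semigroups with bounded generators, and they converge strongly to $T$. Condition (2.3) consists of finitely many strict inequalities, so for each $N$ some approximant $T^{(N)}$ lies in $W_N(L^p)$.

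Membership of $W_N$ is unaffected by rescaling time. We may thus assume that the generator of $T^{(N)}$ has norm at most $1$. The $\ell^p$-sum of the $T^{(N)}$ then has a bounded generator, acts on a copy of $L^p$, and lies in every $W_N$.

**Part (b).** Let $S$ be the $\ell^2$-sum over $N$ of the contractions in Proposition 2.4, acting on a closed subspace $Z$ of $L^2(X)$. Its interpolation acts on $L^2([0,1);Z)$, which again embeds isometrically into $L^2(X)$. This semigroup lies in every $W_N$, so (2.4) applies. ∎

### 2.4 Non-dilatable pairs of positive semigroups

*Proof (of Theorem 1.6).* Let $t:=\frac12$. Consider the positive unit vectors

$$a=v=(1,0),\qquad b=\big(t,(1-t^p)^{1/p}\big),\qquad u=\big(t^{p'-1},(1-t^{p'})^{1/p}\big)$$

in $\ell^p_2$, and the positive unit functionals $a^*=(t,(1-t^{p'})^{1/p'})$ and $b^*=(1,0)$. Then

$$\langle a,a^*\rangle=\langle b,b^*\rangle=t,\qquad\langle u,a^*\rangle=\langle v,b^*\rangle=1.$$

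On $\ell^p_6=\mathbb C\oplus_p\ell^p_2\oplus_p\ell^p_2\oplus_p\mathbb C$ define

$$S_1(\alpha,x,y,\beta):=(0,\alpha a,0,\langle y,b^*\rangle),\qquad S_2(\alpha,x,y,\beta):=(0,0,\alpha b,\langle x,a^*\rangle).$$

These are positive contractions. They commute, since both products map $(\alpha,x,y,\beta)$ to $(0,0,0,t\alpha)$.

Regard $a,u$ as vectors in the second summand and $b,v$ as vectors in the third. Let $e:=(1,0,0,0)$ and $e':=(0,0,0,1)$. Then

$$S_1e=a,\qquad S_2e=b,\qquad S_2u=S_1v=e'.$$

Suppose that $(V_1,V_2,J,Q)$ is a tight dilation on a strictly convex space. As $QJ=I$, the map $J$ is isometric. If $\|S_iz\|=\|z\|=1$, then $V_iJz$ and $JS_iz$ are unit vectors whose midpoint is mapped by $Q$ to the unit vector $S_iz$. Strict convexity gives $V_iJz=JS_iz$.

Applying this to the four identities above, we obtain for real $s$

$$V_2J(a+su)=V_2V_1Je+sJe'=V_1V_2Je+sJe'=V_1J(b+sv).$$

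Hence $\|a+su\|_p=\|b+sv\|_p$ for all $s$. Differentiating at $s=0$ gives $t^{p'-1}=t^{p-1}$, which is false for $p\ne2$.

The interpolation of $\{S_1,S_2\}$ with $r=p$ is a commuting pair of positive contractive semigroups on $L^p([0,1)^2;\ell^p_6)$. This space is lattice isometric to $L^p$. Lemma 1.3(b) completes the proof. ∎

## 3. Dilations on spaces of non-trivial type

By Theorem 1.5, the dilation spaces for Theorem 1.7 must in general be non-super-reflexive spaces of non-trivial type. The first such space is due to James [12]. Pisier and Xu [19] obtained examples by real interpolation between bounded sequences and sequences of bounded variation. We adapt their idea by measuring variation relative to the orbits of a semigroup, and combine it with Stroescu's use of translations [21].

Throughout this section $X$ has type $p\in(1,2]$ with constant $\tau$, and $\beta:=\frac12(1-\frac1p)>0$.

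### 3.1 Functions of bounded variation along a semigroup

Let $T$ be a contractive $\mathcal C_0$-semigroup on $X$. Let $\mathcal V(T)$ be the linear space of functions $f\colon\mathbb R\to X$ of the form

$$f(s)=\int_{(-\infty,s]}T(s-u)\varphi(u)\,d\nu(u),\tag{3.1}$$

where $\nu$ is a finite positive Borel measure and $\varphi\in L^1(\nu;X)$. Let $\|f\|_v$ be the infimum of $\int\|\varphi\|\,d\nu$ over all such representations. Then $\|f\|_\infty\le\|f\|_v$, and for $s'<s$,

$$f(s)-T(s-s')f(s')=\int_{(s',s]}T(s-u)\varphi(u)\,d\nu(u).\tag{3.2}$$

For $k\in\mathbb Z$ put $N_k(f):=\max\{2^{-k}\|f\|_v,\,2^k\|f\|_\infty\}$, and define

$$\|f\|_T:=\inf\Big\{\Big(\sum_{k\in\mathbb Z}N_k(f_k)^2\Big)^{1/2}: f=\sum_kf_k\text{ a finite sum in }\mathcal V(T)\Big\}.$$

Since $\|f_k\|_\infty\le2^{-|k|}N_k(f_k)$, this is a translation-invariant norm, and

$$\tfrac12\|f\|_\infty\le\|f\|_T\le\|f\|_v.\tag{3.3}$$

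**Proposition 3.1.** *If $f_1,\dots,f_n\in\mathcal V(T)$ satisfy $\|f_j\|_T<1$, then*

$$\Big(\mathbb E\Big\|\sum_{j=1}^n\varepsilon_jf_j\Big\|_T^2\Big)^{1/2}\le(2\tau+6)\,n^{1-\beta/2}.$$

*Proof.* Choose finite decompositions $f_j=\sum_kf_{jk}$, representations $(\nu,\varphi_{jk})$ of the $f_{jk}$ with a common measure $\nu$, and numbers $a_{jk}\ge0$, such that

$$\int\|\varphi_{jk}\|\,d\nu\le2^ka_{jk},\qquad\|f_{jk}\|_\infty\le2^{-k}a_{jk},\qquad\sum_ka_{jk}^2\le1.$$

Put $\alpha_k:=(\frac1n\sum_ja_{jk}^2)^{1/2}$. Then $\sum_k\alpha_k^2\le1$, and

$$\sum_ja_{jk}\le n\alpha_k,\qquad\Big(\sum_ja_{jk}^p\Big)^{1/p}\le n^{1/p}\alpha_k.$$

For each $k$ with $\alpha_k>0$, we split $\sum_j\varepsilon_jf_{jk}$ into a part with few jumps and a uniformly small remainder.

**The partition.** Let $d\mu:=\sum_j\|\varphi_{jk}\|\,d\nu$ and $h:=2^{-k}n^{1-\beta}\alpha_k$. Set $s_0:=-\infty$. As long as possible, let $s_i$ be the least $s>s_{i-1}$ with $\mu((s_{i-1},s])\ge h$. The minimum exists by right-continuity. Since $\mu(\mathbb R)\le2^kn\alpha_k$, the process stops after $L\le4^kn^\beta$ steps, where $L=0$ is allowed. Set $s_{L+1}:=\infty$. By construction,

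$$\mu((s_i,s])<h\qquad(s_i<s<s_{i+1},\ 0\le i\le L).\tag{3.4}$$

Define $g_j(s):=0$ for $s<s_1$, and $g_j(s):=T(s-s_i)f_{jk}(s_i)$ for $s_i\le s<s_{i+1}$, $1\le i\le L$. Then $g_j$ has the form (3.1), with counting measure on $\{s_1,\dots,s_L\}$ and values

$$\Delta_{ij}:=\int_{(s_{i-1},s_i]}T(s_i-u)\varphi_{jk}(u)\,d\nu(u).$$

By (3.1) and (3.2),

$$\sum_i\|\Delta_{ij}\|\le2^ka_{jk},\qquad\|\Delta_{ij}\|\le2\|f_{jk}\|_\infty\le2^{1-k}a_{jk}.$$

Write $\sum_j\varepsilon_jf_{jk}=g^{(k)}+r^{(k)}$, where $g^{(k)}:=\sum_j\varepsilon_jg_j$.

**The remainder.** Both $f_{jk}$ and $g_j$ have $\|\cdot\|_v$-norm at most $2^ka_{jk}$. Moreover, (3.1), (3.2) and (3.4) give $\sum_j\|f_{jk}(s)-g_j(s)\|\le h$ for every $s$. So for all signs,

$$\|r^{(k)}\|_v\le2\cdot2^kn\,\alpha_k,\qquad\|r^{(k)}\|_\infty\le2^{-k}n^{1-\beta}\alpha_k.\tag{3.5}$$

**The part with few jumps.** Apply the type inequality at each $s_i$:

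$$\big(\mathbb E\|g^{(k)}\|_v^2\big)^{1/2}\le\sum_{i=1}^L\Big(\mathbb E\Big\|\sum_j\varepsilon_j\Delta_{ij}\Big\|^2\Big)^{1/2}\le L\,\tau\,2^{1-k}n^{1/p}\alpha_k.$$

Since $\beta+\frac1p=1-\beta$ and $\|g_j\|_\infty\le\|f_{jk}\|_\infty$, we obtain

$$\big(\mathbb E\|g^{(k)}\|_v^2\big)^{1/2}\le2\tau\,2^kn^{1-\beta}\alpha_k,\qquad\|g^{(k)}\|_\infty\le2^{-k}n\,\alpha_k.\tag{3.6}$$

**Conclusion.** Choose $l\in\mathbb N_0$ with $2^l\le n^{\beta/2}<2^{l+1}$. By (3.5) and (3.6),

$$N_{k+l}(r^{(k)})\le4n^{1-\beta/2}\alpha_k,\qquad\big(\mathbb E\,N_{k-l}(g^{(k)})^2\big)^{1/2}\le(2\tau+2)n^{1-\beta/2}\alpha_k.$$

As $l$ does not depend on $k$, the definition of the norm gives

$$\Big\|\sum_kr^{(k)}\Big\|_T\le4n^{1-\beta/2},\qquad\Big(\mathbb E\Big\|\sum_kg^{(k)}\Big\|_T^2\Big)^{1/2}\le(2\tau+2)n^{1-\beta/2}.$$

Adding these two estimates proves the claim. ∎

### 3.2 Construction of the dilation

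We first treat one semigroup, and lift its commutant at the same time.

**Proposition 3.2.** *Every contractive $\mathcal C_0$-semigroup $T$ on $X$ has a tight dilation $(U,J,Q)$ on a space $Y$ of non-trivial type with the following property. There is a unital multiplicative map $R\mapsto\widehat R$ from the contractions commuting with $T$ to the contractions commuting with $U$. This map is strongly continuous and satisfies $\widehat RJ=JR$.*

*Proof.* **The space.** Let $\widetilde T(t):=e^{-t}T(t)$. For $x\in X$ define a bounded continuous function $Jx\colon\mathbb R\to X$ by

$$(Jx)(s):=\begin{cases}T(s)x,&s\ge0,\\ \widetilde T(-s)x,&s<0.\end{cases}$$

Let $U(t)f:=f(\cdot+t)$, and let $Y_0$ be the linear span of $\{U(t)Jx: t\in\mathbb R,\ x\in X\}$. For $f\in Y_0$ set

$$[f]:=\inf\big\{\|f^+\|_T+\|f^-\|_{\widetilde T}\big\}.$$

The infimum is over all $f^+\in\mathcal V(T)$ and $f^-\in\mathcal V(\widetilde T)$ with $f(s)=f^+(s)+f^-(-s)$ for almost every $s$.

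Taking $\nu=\delta_0$ in (3.1) for both summands shows that $[Jx]\le2\|x\|$. So $[\,\cdot\,]$ is a finite translation-invariant seminorm on $Y_0$. Since elements of $Y_0$ are continuous, (3.3) gives $\|f\|_\infty\le2[f]$.

Let $Y$ be the completion of $Y_0$ under the norm

$$\|f\|_Y:=\max\{\|f\|_\infty,\tfrac12[f]\},$$

which is equivalent to $[\,\cdot\,]$. Then $U$ extends to a group of isometries on $Y$. The maps $J$ and $Qf:=f(0)$ are contractive, and $QU(t)J=T(t)$ for $t\ge0$.

**Type.** Let $f_1,\dots,f_n\in Y_0$ satisfy $[f_j]<1$. Choose decompositions with $\|f_j^+\|_T<1$ and $\|f_j^-\|_{\widetilde T}<1$. Proposition 3.1, applied to $T$ and to $\widetilde T$, gives

$$\mathbb E\Big[\sum_j\varepsilon_jf_j\Big]\le2(2\tau+6)\,n^{1-\beta/2}=o(n).$$

So $Y$ does not contain the spaces $\ell^1_n$ uniformly. By (F4) it has non-trivial type.

**Strong continuity.** Let $A$ be the generator of $T$ and $x\in\operatorname{dom}A$. Put

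$$\psi(u):=\mathbf 1_{u<0}\,e^uT(-u)(x-2Ax),\qquad\psi\in L^1(\mathbb R;X).$$

For $u<\min\{s,0\}$ we have $\frac d{du}\big(e^uT(s-2u)x\big)=T(s-u)\psi(u)$. Integration yields

$$(Jx)(s)=\int_{-\infty}^sT(s-u)\psi(u)\,du\qquad(s\in\mathbb R).$$

This is of the form (3.1), with $d\nu=(1+u^2)^{-1}du$. The same holds for all translates, so (3.3) gives

$$[U(t)Jx-Jx]\le\|\psi(\cdot+t)-\psi\|_{L^1}\longrightarrow0\qquad(t\to0).$$

The translates of these vectors $Jx$ span a dense subspace of $Y$. Hence $U$ is a $\mathcal C_0$-group.

**Lifting.** If $R$ is a contraction commuting with $T$, set $\widehat Rf:=R\circ f$. This operation preserves $\mathcal V(T)$ and $\mathcal V(\widetilde T)$, and increases none of the norms above. It satisfies

$$\widehat R\,U(t)Jx=U(t)JRx.$$

So $\widehat R$ extends to a contraction on $Y$ which commutes with $U$. The same identity shows that $R\mapsto\widehat R$ is unital, multiplicative and strongly continuous. ∎

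*Proof (of Theorem 1.7).* **Continuous setting.** Apply Proposition 3.2 to $T_1$. This produces a commuting family $\{U_1,\widehat T_2,\dots,\widehat T_d\}$ of contractive $\mathcal C_0$-semigroups on a space of non-trivial type. Here $U_1$ is a group of isometries, and

$$Q\,U_1(t_1)\prod_{i\ge2}\widehat T_i(t_i)\,J=Q\,U_1(t_1)J\prod_{i\ge2}T_i(t_i)=\prod_{i=1}^dT_i(t_i).$$

Repeat the construction with the second member of the new family, then with the third, and so on. The lifting is unital, multiplicative and strongly continuous, so it takes $\mathcal C_0$-groups of isometries to $\mathcal C_0$-groups of isometries. After $d$ steps all members are such groups. Composing the maps $J$, and likewise the maps $Q$, gives a tight dilation.

**Discrete setting.** Interpolate the contractions by Lemma 1.3 with $r=2$. The space $L^2([0,1)^d;X)$ has the same type as $X$, so the continuous case applies to the interpolation. Lemma 1.3(b) then gives the required dilation of the contractions. ∎

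## 4. Residuality results

Following [5], we spread a single counter-example over a residual set by means of direct sums and isometric conjugation.

*Proof (of Corollary 1.8).* The contractions on $L^p$ form a Polish space in the strong operator topology, and multiplication is jointly continuous on it. The contractive $\mathcal C_0$-semigroups therefore form a closed subset of the Polish space of continuous maps from $\mathbb R_{\ge0}$ into the contractions. By (2.4), it suffices to show that $\bigcap_NW_N(L^p)$ is a dense $G_\delta$-set.

**Borel complexity.** Being a ladder does not depend on the semigroup. For a fixed ladder and fixed $h>0$, condition (2.3) for $T(h)$ is open in $T$. Hence each $W_N(L^p)$ is open.

**Density.** By the proof of Theorem 1.5(a) there is some $T_0\in\bigcap_NW_N(L^p)$. Let $T$ be any contractive $\mathcal C_0$-semigroup on $L^p$.

For $0<\delta<1$, let $w_\delta\colon L^p\oplus_pL^p\to L^p$ be the surjective isometry which rescales the two summands affinely onto $L^p[0,1-\delta]$ and $L^p[1-\delta,1]$. Then $w_\delta(f,0)\to f$ as $\delta\to0$, uniformly for $f$ in compact sets. The semigroups

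$$T_\delta:=w_\delta(T\oplus T_0)w_\delta^{-1}$$

lie in every $W_N(L^p)$. Since $T_\delta(t)w_\delta(f,0)=w_\delta(T(t)f,0)$, we have

$$\|T_\delta(t)f-T(t)f\|\le\|f-w_\delta(f,0)\|+\|w_\delta(T(t)f,0)-T(t)f\|.$$

The right-hand side tends to $0$ as $\delta\to0$, uniformly for $t$ in compact intervals. ∎

**Remark 4.1.** The examples in Theorem 1.4 live on subspaces of $\ell^p$ and $L^p$. We do not know whether every contraction on $L^p$ itself has a dilation on a reflexive space. By Theorem 1.5 such a space could not always be super-reflexive.

**Remark 4.2.** The proof of Theorem 1.6 uses tightness. We do not know whether every commuting pair of positive contractions on $L^p$ has a dilation on an $L^p$-space with $J$ and $Q$ merely bounded.

**Remark 4.3.** We have not tried to optimise the type exponent in Theorem 1.7. The construction loses a definite amount with each parameter, and it would be interesting to know how much of this loss is necessary.
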